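# Edge-Length Scaling Laws for Random Assignment with Concave Costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two independent uniform samples of $n$ points in a $d$-dimensional torus of volume $n$ are matched so as to minimize the sum of the $p$-th powers of the edge lengths, with $0<p<1$. On the line such matchings are known to have heavy-tailed edge lengths. It is shown that this persists in the plane, where the tail exponent equals one, and that it fails for every $p$ when $d\ge4$ and for $p>1/2$ when $d=3$. In the latter cases the fraction of edges longer than $r$ decays as a stretched exponential, and the longest edge is at most polylogarithmic in $n$. The tail bounds pass to invariant minimal matchings of two Poisson processes.

**Index Terms.** Random assignment, concave cost, minimal Poisson matching, Kantorovich potential.

## I. Introduction

We study the lengths of the edges in a minimum-cost matching of random red points to random blue points. A convex cost penalizes long edges. A concave cost does not: it prefers one very short and one very long edge to two edges of intermediate length. It is therefore unclear whether the optimal matching stays at the scale of the spacing between points.

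### A. Short-range matchings

Holroyd, Janson and Wästlund [1] ask how the typical edge length $X$ behaves in a $p$-minimal matching of two Poisson processes. On the line they prove, for every $p<1$, that $X$ has a finite moment of order $\alpha>0$ exactly when $\alpha<1/2$. In higher dimensions they prove that such matchings exist, and leave the tails undetermined.

**Definition 1 (Short range).** Random matchings $M_n$ with $n$ edges, on points of unit density, have *short range* if
$$\sup_n \frac1n\,\mathbb E\sum_{(x,y)\in M_n}|x-y|^\alpha<\infty\qquad\text{for every }\alpha>0 .$$

A heuristic suggests when to expect this. A cube of side $r$ has a surplus of about $r^{d/2}$ points of one colour. Matching the surplus by edges of length $r$ costs $r^{d/2+p}$. The surplus can instead be relayed by changing each of the $r^d$ short edges by $t=r^{1-d/2}$. The first-order change in cost cancels by symmetry, so relaying should cost $r^dt^2=r^2$. It wins when $p>2-d/2$.

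This calculation proves nothing about the optimal matching. The matching inside a cube depends on all the points outside it, and the usual cost $r^{d-1}$ of decoupling the cube is at least as large as the relaying cost.

### B. Summary of results and contributions

We prove three results.

1. For every $d\ge2$ and $p<1$, including logarithmic and negative-power costs, the expected fraction of edges of length at least $r$ is $O(r^{-d/2})$ (Theorem 1).
2. For $d\ge3$ and $\max(0,2-d/2)<p<1$, this fraction is at most $C\exp(-cr^\kappa)$ with high probability, for some $\kappa>0$. The matching has short range and its longest edge is at most polylogarithmic (Theorem 2).
3. There are invariant $p$-minimal Poisson matchings with these tails. In the plane, $X$ has a finite moment of order $\alpha>0$ exactly when $\alpha<1$ (Theorem 3).

For Theorem 2 we compare the Kantorovich potential with its own translates. The two potentials belong to different point sets. We replace both sets by a common fresh sample on a suitable region and leave everything outside the region in place. No edge is cut, so there is no surface cost.

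For $d=3$ with $p\le1/2$, and for $d\ge4$ with $p\le0$, we prove only the bound $O(r^{-d/2})$.

### C. Prior and related work

The study of the optimal cost goes back to Ajtai, Komlós and Tusnády [2]. For $0<p<d/2$ it has order $n$ in our normalization [3]. By Markov's inequality, the fraction of edges longer than $r$ is then $O(r^{-p})$. We know of no better published bound for concave powers when $d\ge2$. The concave problem on the line is treated in [1], [4].

Holroyd, Pemantle, Peres and Schramm [5] construct invariant matchings with exponential tails for $d\ge3$, with no requirement of minimality. They also prove the planar lower bound that we use. Holroyd [6] constructs length-minimal invariant matchings for $d\ge3$.

For convex costs, Goldman, Huesmann and Otto [7] develop a large-scale regularity theory at $p=2$. D'Achille, Mattesini and Trevisan [8] conjecture the short-range property in the cube for $p\ge1$, $d\ge3$. Goldman, Koch and Trevisan [9] obtain such moment bounds on the torus, up to logarithmic factors, by approximation with an equation of $p$-Laplacian type. Our argument uses no limiting equation. The quadratic response in the heuristic above was predicted by Caracciolo, Lucibello, Parisi and Sicuro [10].

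Several devices in the proof are classical. Comparison with translates and the use of level sets come from the calculus of variations [11]. Averaging over opposite shifts appears in the work of Fröhlich and Pfister [12]. A union bound over coarse-grained shapes is used by Fisher, Fröhlich and Spencer [13].

## II. Model

### A. Points and costs

Let $d\ge2$, $n\ge2$, $L=n^{1/d}$ and $\mathbb T=\mathbb R^d/L\mathbb Z^d$, with torus distance $|x-y|$. The red points $X_1,\dots,X_n$ and the blue points $Y_1,\dots,Y_n$ are independent and uniform on $\mathbb T$.

Fix $p<1$. As in [1], an edge of length $r$ costs $f(r)=r^p$ if $p>0$, $f(r)=\log r$ if $p=0$, and $f(r)=-r^p$ if $p<0$. A perfect red–blue matching is *optimal* if it has minimum total cost. Let $N(r)$ be the largest number of edges of length at least $r$ in an optimal matching.

Constants $c,C>0$ depend only on $d$ and $p$, and may change from line to line.

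### B. Potentials

Suppose that $0<p<1$, and write $[x]$ for the unit atom at $x$. A *configuration* is a finite signed sum of unit atoms with total mass zero. The data form the configuration $\omega=\sum_i[X_i]-\sum_i[Y_i]$.

Let $\mathcal L$ be the set of functions $\psi$ on $\mathbb T$ with $|\psi(x)-\psi(y)|\le|x-y|^p$. For a configuration $\mu$ and a nonempty $\mathcal K\subset\mathcal L$, put
$$S_{\mathcal K}(\mu)=\sup_{\psi\in\mathcal K}\mu(\psi),\qquad \mu(\psi)=\int\psi\,d\mu .$$

Since $|x-y|^p$ is a metric, Kantorovich–Rubinstein duality [14] identifies $S_{\mathcal L}(\mu)$ with the minimum cost of matching the positive atoms of $\mu$ to its negative atoms. The supremum is attained, and we call a maximizer $\phi$ a *potential* of $\mu$. Every edge $(x,y)$ of every optimal matching, with $x$ the positive atom, satisfies
$$\phi(x)-\phi(y)=|x-y|^p. \tag{1}$$

## III. An Upper Bound for Every Concave Cost

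**Theorem 1 (Polynomial tail).** *For $d\ge2$, $p<1$ and $r>0$,*
$$\mathbb E N(r)\le Cnr^{-d/2}.$$

*Proof.* Give each red–blue pair with $|X_i-Y_j|<r$ the positive weight $f(r)-f(|X_i-Y_j|)$. Let $M_r$ be the partial matching of maximum weight on these pairs, with ties broken by maximizing $\sum 2^{ni+j}$ over its edges. This determines $M_r$ uniquely. Let $u(r)$ be the number of unmatched red points. We first show that
$$\mathbb E u(r)\le Cnr^{-d/2}. \tag{2}$$

If $r>\sqrt d\,L/2$, then $u(r)=0$. Otherwise fix a cube $Q$ of side $r/d$. Let $Z$ be the number of unmatched red points in $Q$ minus the number of unmatched blue points in $Q$. By translation invariance, $\mathbb EZ=0$.

Delete a point $v$ and recompute the matching by the same rule, keeping the labels. Call the new signed count $Z_v$. The symmetric difference of the two matchings has no component that avoids $v$, because switching along such a component would strictly improve one of them. It is therefore empty, or it is a path from $v$ to a point $v^*$. In the first case set $v^*=v$.

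In both cases the two sets of unmatched points differ exactly by $v^*$, whose location is uniform by translation invariance. The Efron–Stein inequality (Appendix A) gives
$$\mathbb EZ^2\le\sum_v\mathbb E(Z-Z_v)^2=2\operatorname{vol}(Q).$$
Since $Q$ has diameter less than $r$, its unmatched points all have the same colour, and their number is $|Z|$. Thus $2\,\mathbb Eu(r)\operatorname{vol}(Q)/n\le\sqrt{2\operatorname{vol}(Q)}$, which proves (2).

Let $F$ be the optimal cost, and let $F_r$ be the optimal cost when $f$ is replaced by $\min(f,f(r))$. Any completion of $M_r$ to a perfect matching attains $F_r$. Evaluating it with the cost truncated at $2r$ gives
$$F_{2r}-F_r\le(f(2r)-f(r))\,u(r).$$
Evaluating an optimal matching with the cost truncated at $r$ gives
$$F-F_r\ge(f(2r)-f(r))\,N(2r).$$
We have $F_s=F$ for large $s$, and $f(2^{k+1}r)-f(2^kr)=2^{kp}(f(2r)-f(r))$. Telescoping yields
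$$N(2r)\le\sum_{k\ge0}2^{kp}\,u(2^kr).$$
Take expectations, and use (2) and $p<d/2$. ∎

## IV. Comparison of Potentials

Throughout this section, Sections V-A and V-B, and Appendix B, we assume
$$d\ge3,\qquad 0<p<1,\qquad \gamma:=p+d/2-2>0. \tag{3}$$

### A. Scales and resampling

Fix an integer $b\ge2/p$ and a number $B$ with $B^p\ge2(d+1)$. Put
$$\kappa=\frac{\min(\gamma,1)}{(2d+2)b}.$$
A *scale* is a number $h=2^{-j}L\ge h_0$, with $j\ge1$ an integer. The constant $h_0=h_0(d,p)$ is taken above finitely many thresholds that arise below. At scale $h$ define
$$J=\lceil h^\kappa\rceil,\quad K=J^b,\quad \ell=h/K,\quad \delta=(d\ell)^p,\quad \varepsilon_h=\exp(-h^\kappa).$$
For large $h_0$ we have $K^2\le h$, $\ell\ge1$ and $\varepsilon_{2h}\le\varepsilon_h/2$.

The proof compares an error $\eta$ with a gain $\Gamma$, where
$$\eta=K^dh^{p+d/2},\qquad \Gamma=\delta^2\ell^{d-1}/h .$$
By (3) and the choice of $\kappa$,
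$$\Gamma/\eta\ge h^\gamma K^{-(2d+1)}\to\infty\qquad(h\to\infty). \tag{4}$$

Divide $[0,L)^d$ into $m_h=n/(2h)^d$ half-open cubes of side $2h$, called *blocks*. Divide each block into *cells* of side $\ell$. Functions in $\mathcal L$ oscillate by at most $\delta$ on a cell. A *region* $A$ is a union of $m\ge\varepsilon_hm_h$ blocks. A *profile* on $A$ is a function $g:A\to\delta\mathbb Z$ that is constant on cells. Set
$$\mathcal K(g)=\{\psi\in\mathcal L:\ |\psi-g|\le\delta\text{ on }A\}.$$
Every $\psi\in\mathcal L$ belongs to some $\mathcal K(g)$. Let $\mathcal K^*(g)$ consist of those $\psi\in\mathcal K(g)$ for which
$$|\psi(x)-\psi(y)|\le\tfrac12|x-y|^p\quad\text{whenever }y\notin A,\ |x-y|\ge2Bh. \tag{5}$$

We resample $\omega$ on $A$ as follows. With $z_Q$ the centre of the block $Q$, put
$$\lambda=\omega|_{A^c}+\sum_{Q\subset A}\omega(Q)[z_Q].$$
Let $\xi$ consist of $q=\lceil(2h)^d\rceil$ positive and $q$ negative atoms in each block of $A$, all independent and uniform in their blocks. Define
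$$\bar S_{\mathcal K}=\mathbb E_\xi\,S_{\mathcal K}(\lambda+\xi),\qquad \Delta=\sum_{Q\subset A}\big(|n_Q^+-q|+|n_Q^--q|\big),$$
where $n_Q^+$ and $n_Q^-$ count the red and blue points in $Q$.

Call $\omega$ *regular at scale $h$* if, for every region $A$ with $m$ blocks and every nonempty class $\mathcal K$ of the form $\mathcal L$, $\mathcal K(g)$ or $\mathcal K^*(g)$,
$$\Delta\le6mK^dh^{d/2},\qquad |S_{\mathcal K}(\omega)-\bar S_{\mathcal K}|\le(12d+1)\,m\eta. \tag{6}$$

**Lemma 1 (Resampling).** *At each scale, $\omega$ is regular with probability at least $1-C\exp(-c\log^2n)$.*

*Proof.* See Appendix B. ∎

Since (6) holds for all regions and profiles at once, we may choose them after seeing the data.

### B. Nearly optimal profiles are close

The next lemma is the rigorous form of the relaying heuristic. A *direction* is one of the $2d$ signed coordinate vectors.

**Lemma 2 (Separation of profiles).** *Let $g_1,g_2$ be profiles on $A$ with $\mathcal K(g_1)$ and $\mathcal K(g_2)$ nonempty. Suppose that there are $k$ blocks at distance at least $1$ from $A^c$, each containing cells $V^-$ and $V^+=V^-+he$ for some direction $e$, such that*
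$$(g_1-g_2)(V^+)-(g_1-g_2)(V^-)\ge8\delta .$$
*Then*
$$\bar S_{\mathcal K(g_1)}+\bar S_{\mathcal K(g_2)}\le2\bar S_{\mathcal L}-ck\Gamma .$$

*Proof.* In each of the $k$ blocks, call the box formed by the $K+1$ cells from $V^-$ to $V^+$ a *rod*. Let $0<t\le\ell/2$. The *front* and the *rear* of a rod are its end slabs of thickness $t$, lying in $V^+$ and $V^-$ respectively.

Let $T^\pm$ translate each rod cyclically by $\pm te$, so that a point leaving one end enters at the other. Write $T^\pm\xi$ for the result of applying this map to the positive atoms of $\xi$. It has the same law as $\xi$.

Let $\xi^\pm$ be obtained from $\xi$ by translating the positive atoms in each rod by $\pm te$, except that those in the front and the rear stay where they are. We bound
$$W=\mathbb E\big[S_{\mathcal L}(\lambda+\xi^+)+S_{\mathcal L}(\lambda+\xi^-)\big]$$
from both sides.

*Lower bound.* In a given rod put $D_i=g_i(V^+)-g_i(V^-)$. For any $\psi\in\mathcal K(g_1)$, a positive atom in the front contributes at least $D_1-2\delta$ to $(\xi^+-T^+\xi)(\psi)$. One in the rear contributes at least $-\delta$, because its image stays in $V^-$. The other atoms contribute nothing.

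Likewise, for any $\psi\in\mathcal K(g_2)$, the contributions to $(\xi^--T^-\xi)(\psi)$ are at least $-D_2-2\delta$ in the rear and at least $-\delta$ in the front.

The two slabs have the same expected number of positive atoms, which is at least $t\ell^{d-1}$. Since $D_1-D_2-6\delta\ge2\delta$, we obtain
$$W\ge\bar S_{\mathcal K(g_1)}+\bar S_{\mathcal K(g_2)}+2k\delta t\ell^{d-1}. \tag{7}$$

*Upper bound.* Take an optimal matching of $\lambda+\xi$ and use the same pairs for $\lambda+\xi^\pm$. If $z$ is the shortest vector representing an edge, concavity gives
$$|z+te|^p+|z-te|^p\le2(|z|^2+t^2)^{p/2}\le2|z|^p+t^2|z|^{p-2}.$$
The edge at a positive atom $x$ in a rod has length at least $r_x$, the minimum of $1$ and the distance from $x$ to the nearest negative atom of $\lambda+\xi$.

A negative atom at distance less than $1$ from $x$ either belongs to $\xi$ or lies at the centre $z_Q$ of the block of $x$. The atoms of $\xi$ of each sign have intensity at most $2$, and $|z|^{p-2}$ is locally integrable. Hence
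$$\mathbb E[r_x^{p-2}\mid x]\le C+|x-z_Q|^{p-2}\,\mathbf 1\{|x-z_Q|<1\}.$$
Integrating over the rods, each of volume between $1$ and $2h\ell^{d-1}$, gives
$$W\le2\bar S_{\mathcal L}+C_1kt^2h\ell^{d-1} \tag{8}$$
for a constant $C_1\ge1$.

Take $t=\delta/(C_1h)$, which is at most $d\ell/h\le\ell/2$. Then (7) and (8) give the claim with $c=1/C_1$. ∎

### C. Exchange between two configurations

**Lemma 3 (Exchange of profiles).** *Let $\omega,\omega'$ be regular at scale $h$, with potentials $\phi,\phi'$. Let $A$ be a region with $m$ blocks, and let $g,g'$ be profiles on $A$ with $\phi\in\mathcal K^*(g)$ and $\phi'\in\mathcal K^*(g')$. Suppose that*

1. *$\phi-\phi'\le h^p-4\delta$ everywhere;*
2. *every point where $\phi-\phi'>-4\delta$ is at distance at least $2Bh$ from $A^c$.*

*Then $\mathcal K(g\wedge g')$ is nonempty and, for the configuration $\omega$,*
$$\bar S_{\mathcal K(g\wedge g')}\ge\bar S_{\mathcal L}-Cm\eta .$$

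*Proof.* Primes denote quantities formed from $\omega'$. Take any $\psi\in\mathcal K^*(g)$ and $\psi'\in\mathcal K^*(g')$, and put
$$\chi=(\psi-\psi')_+\mathbf 1_A .$$
On $A$, the difference $\psi-\psi'$ is within $4\delta$ of $\phi-\phi'$. Thus $0\le\chi\le h^p$, and every point with $\chi>0$ is at distance at least $2Bh$ from $A^c$.

We check that $\psi-\chi\in\mathcal L$. On $A$ it equals $\psi\wedge\psi'$, and where $\chi=0$ it equals $\psi$. The only remaining pairs have $\chi(x)>0$ and $y\notin A$. For these, (5) bounds the increment by $\frac12|x-y|^p+h^p\le|x-y|^p$.

It follows that $\psi-\chi\in\mathcal K(g\wedge g')$. In the same way, $\psi'+\chi\in\mathcal K(g\vee g')$.

Use one sample $\xi$ for both configurations. Its contributions to the exchange cancel:
$$(\lambda+\xi)(\psi-\chi)+(\lambda'+\xi)(\psi'+\chi)=(\lambda+\xi)(\psi)+(\lambda'+\xi)(\psi')-(\lambda-\lambda')(\chi).$$
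By (6), the last term has absolute value at most $h^p(\Delta+\Delta')\le12m\eta$. Taking suprema over $\psi,\psi'$ and averaging over $\xi$ gives
$$\bar S_{\mathcal K(g\wedge g')}+\bar S'_{\mathcal K(g\vee g')}\ge\bar S_{\mathcal K^*(g)}+\bar S'_{\mathcal K^*(g')}-12m\eta .$$
The two classes on the right contain the respective potentials. By (6), the right side is therefore at least $\bar S_{\mathcal L}+\bar S'_{\mathcal L}-Cm\eta$. Since $\bar S'_{\mathcal K(g\vee g')}\le\bar S'_{\mathcal L}$, the claim follows. ∎

## V. Scaling Laws for Edge Lengths

### A. Increments of the potential

Fix a potential $\phi$ of $\omega$. Define thresholds downwards through the scales by
$$t_L=0,\qquad t_h=\tfrac12t_{2h}+16J\delta .$$
Since $bp\ge2$, we have $J\delta\le d\,h^p/J\le d\,h^{p-\kappa}$. Summing the recursion gives $t_h\le Ch^{p-\kappa}$. For large $h_0$,
$$2Bd\,t_h\le h^p. \tag{9}$$

A block at scale $h$ is *$e$-steep* if it contains a point $x$ with $\phi(x)-\phi(x+he)>t_h$. It is *steep* if it is $e$-steep for some direction $e$. Consider the statement

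> $(P_h)$: for each direction $e$, at most $\varepsilon_hm_h$ blocks at scale $h$ are $e$-steep.

For a scale $s$, let $U_s$ be the union, over all scales $h\ge s$, of the blocks at scale $h$ that are within distance $2Bh$ of a steep block at that scale. Put $U_L=\emptyset$.

**Lemma 4 (Chaining).** *Let $s$ be a scale or $s=L$. If $y\notin U_s$ and $|x-y|\ge Bs$, then*
$$|\phi(x)-\phi(y)|\le\tfrac12|x-y|^p .$$
*If $(P_h)$ holds at all scales $h\ge s$, then $\operatorname{vol}(U_s)\le C\varepsilon_sn$.*

*Proof.* The torus has diameter $\sqrt d\,L/2$, and $B\ge\sqrt d$. The first claim is thus vacuous for $s=L$. Otherwise there is a scale $h\ge s$ with $Bh\le|x-y|<2Bh$.

Walk from $y$ towards $x$ by coordinate steps of length $h$. At most $2Bd$ steps bring us within distance $\sqrt d\,h$ of $x$, and the walk stays within distance $|x-y|$ of $y$. It meets no steep block at scale $h$, so each step changes $\phi$ by at most $t_h$. By (9),
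$$|\phi(x)-\phi(y)|\le2Bd\,t_h+d\,h^p\le(d+1)h^p\le\tfrac12|x-y|^p .$$

For the second claim, scale $h$ contributes volume at most $C\varepsilon_hn$, and $\sum_{i\ge0}\varepsilon_{2^is}\le C\varepsilon_s$. ∎

Let $\mathcal G$ be the event that, at every scale $h$, the configuration $\omega$ and its $2d$ translates by the vectors $he$ are regular at scale $h$. Each translate has the law of $\omega$, and there are $O(\log n)$ scales. By Lemma 1,
$$\mathbb P(\mathcal G^c)\le C\exp(-c\log^2n). \tag{10}$$

**Lemma 5 (Steep blocks are rare).** *On $\mathcal G$, the statement $(P_h)$ holds at every scale.*

*Proof.* Suppose not. Let $h$ be the largest scale at which it fails, in a direction $e$. Put $w(x)=\phi(x)-\phi(x+he)$, so that $w\le h^p$.

*Choice of a level.* For $0\le i\le J$, let $a_i=t_h-16i\delta$, and let $k_i$ be the number of blocks containing a point where $w>a_i$. The $k_i$ are nondecreasing, and
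$$k_0>\varepsilon_hm_h\ge3^{-J}k_J .$$
So there is an $i<J$ with $k_{i+1}\le3k_i$. Set
$$\tau=a_{i+1}+4\delta=a_i-12\delta .$$
Since $a_J=t_{2h}/2\ge0$, we have $\tau\ge4\delta$ and $2\tau>t_{2h}$.

*Choice of a region.* Let $A$ consist of all blocks within distance $2Bh$ of a block counted by $k_{i+1}$, together with all blocks meeting $U_{2h}\cup(U_{2h}-he)$. By the maximality of $h$ and Lemma 4, $U_{2h}$ is a union of at most $C\varepsilon_{2h}m_h$ blocks at scale $h$. The number $m$ of blocks in $A$ therefore satisfies
$$\varepsilon_hm_h<k_i\le m\le Ck_i. \tag{11}$$
In particular, $A$ is a region.

*Exchange.* Let $\omega'$ be $\omega$ translated by $-he$. Then $\phi'(x)=\phi(x+he)+\tau$ is a potential of $\omega'$, and $\phi-\phi'=w-\tau$.

By Lemma 4, both $\phi$ and $\phi'$ satisfy (5). Choose profiles with $\phi\in\mathcal K^*(g)$ and $\phi'\in\mathcal K^*(g')$. The first hypothesis of Lemma 3 holds because $\tau\ge4\delta$. The second holds because $\{w-\tau>-4\delta\}=\{w>a_{i+1}\}$. Applying that lemma, and applying (6) to $\mathcal K(g)\ni\phi$ and to $\mathcal L$, we obtain
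$$\bar S_{\mathcal K(g)}+\bar S_{\mathcal K(g\wedge g')}\ge2\bar S_{\mathcal L}-Cm\eta. \tag{12}$$

*Separation.* In each block counted by $k_i$, choose $x$ with $w(x)>\tau+12\delta$. Regard the block as a cube in $\mathbb R^d$, and let $x^*$ be whichever of $x\pm he$ lies in it.

Suppose that $w(x^*)>\tau$. Write the two points as $y$ and $y+he$. Then
$$\phi(y)-\phi(y+2he)=w(y)+w(y+he)>2\tau>t_{2h}.$$
This is impossible if $2h=L$. Otherwise it places the block inside an $e$-steep block at scale $2h$. By $(P_{2h})$, this happens for at most
$$2^d\varepsilon_{2h}m_{2h}=\varepsilon_{2h}m_h\le k_i/2$$
blocks.

In each of the remaining blocks, $w(x^*)\le\tau$. The function $g-g'$ is within $2\delta$ of $w-\tau$. Hence $g-g\wedge g'=(g-g')_+$ exceeds $10\delta$ at $x$ and is at most $2\delta$ at $x^*$. These blocks are at distance at least $1$ from $A^c$, so Lemma 2 gives
$$\bar S_{\mathcal K(g)}+\bar S_{\mathcal K(g\wedge g')}\le2\bar S_{\mathcal L}-ck_i\Gamma. \tag{13}$$

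Together, (11)–(13) give $\Gamma\le C\eta$, with a constant that does not grow with $h_0$. This contradicts (4) once $h_0$ is large. ∎

### B. Finite samples

**Theorem 2 (Stretched exponential tail).** *Let $d\ge3$ and $\max(0,2-d/2)<p<1$. With probability at least $1-C\exp(-c\log^2n)$,*
$$N(r)\le Cn\exp(-cr^\kappa)\qquad\text{for all }r>0. \tag{14}$$
*On this event, every edge of every optimal matching has length at most $C(\log n)^{1/\kappa}$. Optimal matchings have short range.*

*Proof.* We work on $\mathcal G$. We may assume that $2Bh_0\le r\le\sqrt d\,L/2$, since smaller $r$ are covered by enlarging $C$, and $N(r)=0$ for larger $r$. Choose the scale $s$ with $Bs\le r<2Bs$.

By (1) and Lemma 4, both ends of an optimal edge of length at least $r$ lie in $U_s$. By Lemmas 4 and 5, this set is a union of at most $C\varepsilon_sm_s$ blocks at scale $s$. If it is empty, then $N(r)=0$.

Otherwise $C\varepsilon_sm_s\ge1$, so $U_s$ lies in a region with $m\le C\varepsilon_sm_s$ blocks, after enlarging $C$. By (6) and $K^2\le s$, the number of red points in that region is at most
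$$mq+\Delta\le Cms^d\le C\varepsilon_sn .$$
This proves (14).

For $r=C(\log n)^{1/\kappa}$ with $C$ large, the right side of (14) is less than one. Finally, integrating (14) bounds every moment on $\mathcal G$. By (10), the complement contributes at most $(\sqrt d\,L)^\alpha\,\mathbb P(\mathcal G^c)\to0$ to the moment of order $\alpha$. ∎

Thus in dimension four and above, no positive power is concave enough to produce heavy-tailed edge lengths.

### C. Poisson processes

A perfect matching of two discrete subsets of $\mathbb R^d$ is *$p$-minimal* if no rearrangement of finitely many edges lowers their total cost [1]. A random matching is *invariant* if its joint law with the points is translation invariant. For an invariant matching of unit-intensity processes, the typical edge length $X$ is defined by letting $\mathbb P^*(X>r)$ be the expected number of red points in a unit cube whose edges are longer than $r$.

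**Theorem 3 (Minimal Poisson matchings).** *Let $d\ge2$ and $p<1$. Two independent unit-intensity Poisson processes in $\mathbb R^d$ admit an invariant $p$-minimal perfect matching with $\mathbb P^*(X>r)\le Cr^{-d/2}$. For this matching:*

1. *if $d=2$ and $\alpha>0$, then $\mathbb E^*X^\alpha<\infty$ if and only if $\alpha<1$;*
2. *if $d\ge3$ and $p>\max(0,2-d/2)$, then $\mathbb P^*(X>r)\le C\exp(-cr^\kappa)$.*

*Proof.* Choose an optimal matching on $\mathbb T$ uniformly at random. Extend it periodically to $\mathbb R^d$, lifting each edge along its shortest representative. The red points, blue points and edges form an invariant triple of point processes, with the edges viewed as points of $\mathbb R^d\times\mathbb R^d$.

These triples are tight in the vague topology, since both colours have intensity one. Pass to a convergent subsequence, and realize the convergence almost surely by Skorokhod's theorem. The limit is invariant, and its two colours are independent Poisson processes. They are simple and disjoint, so each limiting point is approximated by exactly one point. The limiting edges therefore form a partial matching.

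Suppose that a limiting red point in the open unit cube has no partner within distance $r$. Then its approximating points eventually have edges longer than $r$. By Fatou's lemma, the expected number of such points is at most $\limsup_n\mathbb EN(r)/n$. By Theorem 1 this tends to zero as $r\to\infty$, so the matching is perfect. Theorems 1 and 2 give the two tail bounds.

Any finite set of limiting edges is approximated within a bounded set. On that set, torus and Euclidean distances agree for large $n$. Since $f$ is continuous on $(0,\infty)$, optimality passes to the limit and gives $p$-minimality.

Finally, every invariant perfect matching of two independent unit-intensity Poisson processes in the plane has $\mathbb E^*X=\infty$ [5, Theorem 2]. Together with the bound $\mathbb P^*(X>r)\le C/r$, this proves part 1. ∎

## VI. Conclusion

For concave power costs, the optimal matching of two random samples has tail exponent one in the plane and short range in every dimension $d\ge4$. In dimension three it has short range when $p>1/2$.

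Several questions remain. The heuristic of Section I suggests that the exponent in Theorem 1 is sharp for $d=3$ and $p<1/2$, but we have not proved this. The exponent $\kappa$ is not optimized. Our proof uses translations of the torus and does not cover the cube. Theorem 3 concerns the matchings obtained as local limits, and we have not shown that every invariant minimal matching arises in this way.

## Appendix

### A. Concentration inequalities

We use three standard inequalities [15]. Let $Z$ be a bounded function of $k$ independent variables.

- **Efron–Stein.** If $Z_i$ does not depend on the $i$-th variable, then $\operatorname{Var}Z\le\sum_i\mathbb E(Z-Z_i)^2$.
- **Bounded differences.** If changing one variable changes $Z$ by at most $D$, then $\mathbb P(|Z-\mathbb EZ|>u)\le2\exp(-2u^2/(kD^2))$.
- **Bernstein.** A binomial variable with mean at most $v$ differs from its mean by more than $u$, where $0<u\le v$, with probability at most $2\exp(-u^2/(3v))$.

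### B. Proof of Lemma 1

First fix a region $A$ with $m$ blocks.

*Counts.* Put $u=mK^dh^{d/2}$. Since $K^2\le h$, we have $u\le m(2h)^d$. Apply Bernstein's inequality to both colours and to all $2^m$ unions of blocks of $A$. Outside an event of probability $2^{m+2}\exp(-cmK^{2d})$, every such count is within $u$ of its mean.

Treating separately the blocks with counts above and below the mean, and using $|q-(2h)^d|\le1$, gives $\Delta\le4u+2m\le6u$. This is the first inequality in (6).

*One class.* Fix a nonempty class $\mathcal K$. Condition on the block containing each point and on the positions of the points outside $A$. This determines $\lambda$.

In each block of $A$ take the first $q$ points of each colour, adding fresh uniform points if there are fewer than $q$. Conditionally, the result has the law of $\xi$. Moving one of its $2mq$ atoms within its block changes $S_{\mathcal K}(\lambda+\xi)$ by at most $(2dh)^p$. By the bounded differences inequality,
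$$\mathbb P\big(|S_{\mathcal K}(\lambda+\xi)-\bar S_{\mathcal K}|>m\eta\big)\le2\exp(-cmK^{2d}).$$

The difference $\omega-(\lambda+\xi)$ is a sum of $\Delta$ terms $\pm([x]-[z_Q])$ with $x\in Q$. When $\Delta\le6u$, therefore,
$$|S_{\mathcal K}(\omega)-S_{\mathcal K}(\lambda+\xi)|\le(2dh)^p\Delta\le12d\,m\eta .$$
These two estimates give the second inequality in (6) for this class.

*Number of classes.* Since $m_h/m\le\exp(J)$, there are at most $\binom{m_h}{m}\le\exp(m(J+1))$ regions with $m$ blocks.

Configurations have mass zero, so profiles need only be counted up to an additive constant. A profile with a nonempty class satisfies
$$|g(x)-g(y)|\le|x-y|^p+2\delta .$$
List all blocks of the torus so that consecutive ones share a face, and take a reference cell in the same position in each. Note that $h^p\le K\delta$.

If two successive blocks of $A$ are $j$ places apart in the list, the difference of $g$ between their reference cells has at most $9jK$ possible values. By the arithmetic–geometric mean inequality, the product of these gaps $j$ is at most $(m_h/m)^m$. Given the value on a reference cell, each other cell of the block has at most $6dK$ possible values.

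The number of profiles is thus at most
$$(9Km_h/m)^m\,(6dK)^{(2K)^dm}.$$
As $J\le K$, the total number of pairs consisting of a region with $m$ blocks and a class is at most $\exp(CmK^{d+1})$.

*Union bound.* Since $d+1<2d$, for large $h_0$ the probability that (6) fails for some region and class is at most
$$\sum_{m\ge m_*}\exp(-cmK^{2d})\le C\exp(-cm_*K^{2d}),\qquad m_*=\max(1,\varepsilon_hm_h).$$
If $h^\kappa\ge\frac12\log n$, then $K^{2d}\ge c\log^2n$. Otherwise
$$\varepsilon_hm_h\ge c\,n^{1/2}(\log n)^{-d/\kappa}\ge c\log^2n .$$
In both cases $m_*K^{2d}\ge c\log^2n$, which proves the lemma. ∎
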